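\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\r{\mathbb{R}}
\def\H{\mathcal{H}}
\def\N{\mathcal{N}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Large-Data Global Well-posedness of Defocusing Generalized
Korteweg-de Vries Equations on a Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $u_t+u_{xxx}+a(u)u_x=0$ on an interval $(0,L)$, with $u(0,t)$,
$u(L,t)$ and $u_x(L,t)$ prescribed. If $a$ is bounded above, we prove global
well-posedness in $H^1(0,L)$ with no restriction on the growth of $a$ or on the
size of the initial and boundary data. This covers every critical and
supercritical defocusing power. When the two Dirichlet data vanish, Kato's
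condition for the whole line, $\limsup_{|r|\to\infty}a(r)/r^4\le0$, is enough.
We also construct global solutions from $L^2$ data, and time-periodic solutions
for periodic boundary data of any amplitude.
\end{abstract}

\section{Introduction}

Our subject is the initial-boundary value problem (IBVP) for the generalized
Korteweg-de Vries (KdV) equation on a bounded interval,
\begin{equation}\label{P}
\begin{cases}
u_t+u_{xxx}+a(u)u_x=0,\qquad u(x,0)=\phi(x), & x\in(0,L),\ t>0,\\
u(0,t)=h_1(t),\quad u(L,t)=h_2(t),\quad u_x(L,t)=h_3(t).
\end{cases}
\end{equation}
All data are real and $a\in C^1(\r)$. The choice $a(r)=1+r$ gives the KdV
equation. The choice $a(r)=1-|r|^p$ gives the defocusing equation, which is
$L^2$-critical for $p=4$ and supercritical for $p>4$. Two one-sided conditions
will appear, the second of which implies the first:
\[
\text{(K)}\quad\limsup_{|r|\to\infty}\frac{a(r)}{r^4}\le0,
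\qquad\qquad
\text{(D)}\quad\sup_{r\in\r}a(r)<\infty .
\]
In the absence of a boundary, global existence is classical.

\medskip\noindent{\bf Theorem A} (Kato \cite{Kato})
\emph{If $a$ is smooth and satisfies (K), the Cauchy problem on $\r$ is
globally well-posed in $H^2(\r)$.}

\medskip\noindent
Condition (K) is sharp among powers, since solutions with $a(r)=r^4$ can blow
up \cite{MM}. On an interval, the KdV equation is globally well-posed by the
work of Bona, Sun and Zhang \cite{BSZ}. For higher powers the basic result is
the following.

\medskip\noindent{\bf Theorem B} (Rosier and Zhang \cite{RZ})
\emph{Let $h_1=h_2=h_3=0$, and let $a$ and its derivatives grow no faster than
those of $|r|^p$. If $1\le p<2$, then (\ref{P}) is globally well-posed in
$L^2(0,L)$. If $2\le p<4$, every $\phi\in L^2(0,L)$ gives rise to a global weak
solution.}

\medskip\noindent
Linares and Pazoto \cite{LP} reached $p=4$ for small data. Weak and regular
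solutions were studied further in \cite{FL,LL,F}. To our knowledge, all global
well-posedness results for $p\ge4$ require small data, even with the
defocusing sign. These works leave the following question open.

\medskip\noindent{\bf Problem.}
\emph{Does Theorem A hold on a bounded interval? In particular, is (\ref{P})
globally well-posed for large data when $a(r)=1-|r|^p$ and $p\ge4$?}

\medskip
We give an affirmative answer. To state it, let
\[
\H=H^{\frac23}(\r)\times H^{\frac23}(\r)\times H^{\frac13}(\r),\qquad
\H^+=H^{1}(\r)\times H^{\frac23}(\r)\times H^{\frac13}(\r),
\]
\[
Z_T=C([0,T];H^1(0,L))\cap L^2(0,T;H^2(0,L)).
\]
Boundary data $\vec h=(h_1,h_2,h_3)$ on a time interval are regarded as
restrictions of data on $\r$. The norm of $L^2(0,L)$ is written $\|\cdot\|$.

\begin{defn}
A pair $(\phi,\vec h)\in H^1(0,L)\times\H$ is \emph{compatible} if
$\phi(0)=h_1(0)$ and $\phi(L)=h_2(0)$. A \emph{solution} on $[0,T]$ is a
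function $u\in Z_T$ which satisfies the equation in the sense of distributions,
and the initial and boundary conditions in the sense of traces.
\end{defn}

\begin{thm}\label{main}
Let $T>0$ and let $(\phi,\vec h)\in H^1(0,L)\times\H^+$ be compatible. Assume
that either
\begin{itemize}
\item[(i)] $a$ satisfies (K) and $h_1=h_2=0$, or
\item[(ii)] $a$ satisfies (D).
\end{itemize}
Then (\ref{P}) has exactly one solution $u\in Z_T$. On bounded sets of such
data, the map $(\phi,\vec h)\mapsto u\in Z_T$ is bounded and Lipschitz
continuous.
\end{thm}

For $p>4$ the space $L^2$ lies below the scaling threshold. Global solutions
can nevertheless be started there.

\begin{thm}\label{rough}
Assume (K) and $\vec h=0$. For every $\phi\in L^2(0,L)$ there is
\[
u\in C([0,\infty);L^2(0,L))\cap L^2_{loc}([0,\infty);H^1_0(0,L)),
\qquad u(\cdot,0)=\phi,
\]
such that for every $\delta>0$ one has $u(\cdot,\delta)\in H^1_0(0,L)$, and
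$u(\cdot,\delta+\cdot)$ is the solution given by Theorem \ref{main}.
\end{thm}

The third result concerns forced oscillations. For the KdV equation on an
interval, Usman and Zhang \cite{UZ} obtained these for small forcing.

\begin{thm}\label{per}
Assume $\limsup_{|r|\to\infty}a(r)\le0$. Let $\vec h$ be $P$-periodic and
locally in $\H^+$. Then (\ref{P}) has a $P$-periodic solution for some
compatible $\phi\in H^1(0,L)$. Moreover,
$\limsup_{t\to\infty}\|u(\cdot,t)\|_{H^1}\le C$ for all solutions, with $C$
independent of $\phi$.
\end{thm}

We add three comments.
\begin{itemize}
\item[(i)] The negative part of $a$ is unrestricted. For instance, all three
theorems apply to $a(r)=1-e^{r^2}$. Case (i) of Theorem \ref{main} also contains
all focusing powers $p<4$.
\item[(ii)] The regularity imposed on $h_2$ and $h_3$ is exactly that of the
traces of an $H^1$ solution of the Airy equation. For $h_1$ we need one third of
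a derivative more.
\item[(iii)] Theorem \ref{rough} does not assert uniqueness.
\end{itemize}

A comparison with the quarter-plane problem \cite{BL,CK} shows where the
difficulty lies. Put
\[
\Phi(r)=\int_0^ra,\qquad \Psi(r)=\int_0^r\Phi,\qquad
E(u)=\int_0^L\big(u_x^2-2\Psi(u)\big)dx .
\]
A smooth solution of (\ref{P}) with $\vec h=0$ satisfies
\[
\frac{d}{dt}E(u)=u_{xx}^2(L,t)-u_{xx}^2(0,t).
\]
In the quarter plane only the second term is present, so $E$ decreases. On an
interval, energy enters through the right endpoint at a rate that is not
prescribed. The usual multipliers $u$ and $xu$ give bounds at the $L^2$ level
only, which do not control this rate when $p>4$.

Our method starts from the one used by Kramer, Rivas and Zhang \cite{KRZ} for
the KdV equation with the boundary conditions of Colin and Ghidaglia, which in
turn builds on \cite{BSZ}. The proof has three components.

\medskip\noindent(1). As in \cite{BSZ,KRZ}, the linear problem is solved by a
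transform in time, and its solution is written as a whole-line solution plus a
boundary integral operator. This yields the local theory with sharp boundary
regularity. It also shows that $u_{xx}(L,\cdot)$ belongs to $L^2(0,T)$, so that
the energy flux makes sense.

\medskip\noindent(2). The multiplier $xu$, which produces Kato smoothing in
\cite{Kato,Ros,KRZ}, is replaced by $u/(L-x)^2$. For smooth solutions with
$\vec h=0$, and with $s=L-x$, this gives
\[
\frac{d}{dt}\int_0^L\frac{u^2}{s^2}dx+\frac{u_x^2(0,t)}{L^2}
+\frac12u_{xx}^2(L,t)+6\int_0^Ls\Big[\Big(\frac{u}{s^2}\Big)_x\Big]^2dx
=4\int_0^L\frac1{s^3}\int_0^ura(r)\,dr\,dx .
\]
Thus $E(u)+2\int_0^Lu^2s^{-2}dx$ is nonincreasing if $a\le0$. This is the main
new observation. Weights of order $s^{-1}$, combined with Hardy's inequality,
were used by Shen \cite{Shen} and Goubet and Shen \cite{GS}; see also
\cite{CPR}. The exponent $2$ is the one at which the relevant Hardy inequality
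becomes critical, and at which the flux $u_{xx}^2(L,t)$ appears.

\medskip\noindent(3). Nonzero boundary data are removed by a variant of the
boundary integral operator. It keeps each time frequency $\tau$ in a layer of
width $|\tau|^{-1/3}$, and it is adapted to the singular multiplier.

\medskip
Section 2 treats the linear problems, and Section 3 proves the three theorems.
Section 4 lists some questions that remain.

\section{Linear Problems}

We use the following identity repeatedly. Let $\rho\in C^3[0,L]$, and let
$y\in Z_T$ vanish at $x=0,L$ and satisfy $y_t+y_{xxx}=f\in L^2(0,T;H^{-1})$.
Pairing the equation with $2\rho y\in L^2(0,T;H^1_0)$ gives
\begin{equation}\label{kato}
\frac{d}{dt}\int_0^L\rho y^2dx+\rho(0)y_x^2(0,t)-\rho(L)y_x^2(L,t)
+\int_0^L\big(3\rho'y_x^2-\rho'''y^2\big)dx=2\langle f,\rho y\rangle .
\end{equation}

\subsection{The boundary integral operator}

Fix $m=2+9/L^2$ and consider
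\begin{equation}\label{LP}
\begin{cases}
y_t+y_{xxx}-my_x=g,\qquad y(x,0)=\phi(x),\\
y(0,t)=h_1(t),\quad y(L,t)=h_2(t),\quad y_x(L,t)=h_3(t).
\end{cases}
\end{equation}
The drift term keeps the characteristic roots apart. It will later be
compensated in the nonlinearity. For $y$ defined on $[0,L]\times\r$, set
\[
\N(y)=\sup_{0\le x\le L}\ \sum_{j=0}^2
\|\partial_x^jy(x,\cdot)\|_{H^{(2-j)/3}(\r)} .
\]

\begin{lem}\label{bdr}
Let $\phi=0$, $\vec h\in C_c^\infty(0,\infty)^3$ and
$g\in C_c^\infty((0,L)\times(0,\infty))$. Then (\ref{LP}) has a solution which,
extended by zero to $t<0$, is smooth and satisfies
\[
\N(y)\le C\big(\|\vec h\|_{\H}+\|g\|_{L^2_{x,t}}\big).
\]
\end{lem}

\begin{proof}
The operator $-\partial_x^3+m\partial_x$ with the homogeneous boundary
conditions is dissipative, and so is its adjoint. It therefore generates a
contraction semigroup on $L^2(0,L)$. After subtracting a polynomial in $x$ that
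carries the boundary data, we obtain a solution $y\in C^\infty(\r;H^3(0,L))$,
which is smooth by the equation. Once the data vanish, (\ref{kato}) with
$\rho=e^x$ shows that $y$ and $y_t$ decay exponentially in $L^2$. Hence $y$
decays exponentially in $H^3$. Its Fourier transform in $t$ solves
\[
\hat y_{xxx}-m\hat y_x+i\tau\hat y=\hat g,\qquad
\hat y(0)=\hat h_1,\quad\hat y(L)=\hat h_2,\quad\hat y_x(L)=\hat h_3 .
\]
Write $\tau=\xi^3+m\xi$ with $\xi\in\r$. The roots of
$q(\lambda)=\lambda^3-m\lambda+i\tau$ are
\[
\lambda_0=i\xi,\qquad\lambda_\pm=-\tfrac{i}{2}\xi\pm\kappa,\qquad
\kappa=(\tfrac34\xi^2+m)^{1/2}.
\]
Put $N=(3\xi^2+m)^{1/2}$, which is comparable to $(1+|\tau|)^{1/3}$. Then
\[
|\lambda_j|\le N,\qquad|\lambda_\pm-\lambda_0|=N,\qquad
\lambda_+-\lambda_-=2\kappa\ge N,\qquad\kappa L\ge3 .
\]
The fundamental solution
\[
\Gamma(x)=\frac{e^{\lambda_-x}}{q'(\lambda_-)}\quad(x>0),\qquad
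\Gamma(x)=-\frac{e^{\lambda_0x}}{q'(\lambda_0)}
-\frac{e^{\lambda_+x}}{q'(\lambda_+)}\quad(x<0)
\]
thus satisfies $|\Gamma^{(j)}|\le2N^{j-2}$ for $j=0,1,2$. We have
\begin{equation}\label{rep}
\hat y=\Gamma*\hat g+b_0e^{\lambda_0(x-L)}+b_+e^{\lambda_+(x-L)}
+b_-e^{\lambda_-x},
\end{equation}
where the boundary conditions require
\begin{align*}
b_0e^{-\lambda_0L}+b_+e^{-\lambda_+L}+b_-&=k_1:=\hat h_1-(\Gamma*\hat g)(0),\\
b_0+b_++b_-e^{\lambda_-L}&=k_2:=\hat h_2-(\Gamma*\hat g)(L),\\
\lambda_0b_0+\lambda_+b_++\lambda_-b_-e^{\lambda_-L}
&=k_3:=\hat h_3-(\Gamma'*\hat g)(L).
\end{align*}
Solving the last two equations for $b_0$ and $b_+$ gives
\[
|b_0|,\ |b_+|\le|k_2|+N^{-1}|k_3|+2e^{-3}|b_-| .
\]
The first equation gives $|b_-|\le|k_1|+|b_0|+|b_+|$. As $4e^{-3}<\frac12$, all
three coefficients are bounded by $C(|k_1|+|k_2|+N^{-1}|k_3|)$. The
exponentials in (\ref{rep}) have modulus at most one on $[0,L]$, so
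\[
N^{2-j}|\partial_x^j\hat y(x,\tau)|\le
C\big(N^2|\hat h_1|+N^2|\hat h_2|+N|\hat h_3|+\|\hat g(\cdot,\tau)\|\big),
\qquad j=0,1,2 .
\]
Plancherel's theorem finishes the proof.
\end{proof}

\subsection{Linear estimates}

We recall some facts on Sobolev spaces \cite[Chapter 1]{LM}. Multiplication by
the indicator of a half-line is bounded on $H^{1/3}(\r)$. It is also bounded on
the functions in $H^{2/3}(\r)$ that vanish at its endpoint. In both cases the
product is a limit of smooth functions with compact support in the open
half-line. It follows that
\[
\Lambda_t(k,l)=\int_0^tk'\,l\,dt'
\]
extends to a bilinear form on $H^{2/3}(\r)\times H^{1/3}(\r)$ which is bounded
uniformly in $t$ and depends only on the restrictions of $k,l$ to $(0,t)$.

If $y$ is smooth and $y_t+y_{xxx}=f$, integration by parts gives
\begin{equation}\label{en}
\|y_x(\cdot,t)\|^2-\|y_x(\cdot,0)\|^2
=\Big[2\Lambda_t(y,y_x)+\int_0^ty_{xx}^2dt'\Big]_{x=0}^{x=L}
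-2\int_0^t\!\!\int_0^Lfy_{xx}\,dx\,dt'.
\end{equation}

\begin{prop}\label{lin}
Let $(\phi,\vec h)\in H^1(0,L)\times\H$ be compatible and
$g\in L^2((0,L)\times(0,T))$. Then (\ref{LP}) has a unique solution $y\in Z_T$,
and
\[
\|y\|_{Z_T}\le C\big(\|\phi\|_{H^1}+\|\vec h\|_\H+\|g\|_{L^2_{x,t}}\big)
\]
with $C$ independent of $T$. Furthermore, $y$ extends to $[0,L]\times\r$ as the
limit, in $Z_T$ and in the norm $\N$, of smooth functions $y^n$ such that
$y^n_t+y^n_{xxx}\to y_t+y_{xxx}$ in $L^2((0,L)\times(0,T))$. In particular,
$y_{xx}\in C([0,L];L^2(0,T))$.
\end{prop}

\begin{proof}
Uniqueness follows from (\ref{kato}) with $\rho=1$.

In the situation of Lemma \ref{bdr}, apply (\ref{en}) with $f=g+my_x$. Together
with the embedding $H^{2/3}(\r)\subset L^\infty(\r)$, this gives
$\|y\|_{Z_T}\le C(\N(y)+\|g\|_{L^2_{x,t}})$. By density, the solution operator
of Lemma \ref{bdr} extends, with the same bounds, to all $g\in L^2$ and
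$\vec h\in\H$ supported in $t\ge0$.

Now extend $\phi$ boundedly to $\phi^*\in H^1(\r)$, and let
\[
U(x,t)=\frac1{\sqrt{2\pi}}\int_\r e^{i\xi x+i(\xi^3+m\xi)t}
\widehat{\phi^*}(\xi)\,d\xi
\]
be the whole-line solution. The substitution $\tau=\xi^3+m\xi$,
$d\tau=N^2d\xi$, gives $\N(U)\le C\|\phi^*\|_{H^1}$. The same bound then holds
for $\|U\|_{Z_T}$. By compatibility,
\[
\vec k={\bf1}_{t>0}\big(h_1-U(0,\cdot),\ h_2-U(L,\cdot),\ h_3-U_x(L,\cdot)\big)
\]
belongs to $\H$, with norm at most $C(\|\phi\|_{H^1}+\|\vec h\|_\H)$. The
required $y$ is $U$ plus the solution with data $(0,\vec k,g)$, where $g$ is
extended by zero. Approximating $\phi^*$, $\vec k$ and $g$ by test functions
produces the $y^n$.
\end{proof}

\subsection{The singular multiplier}

From now on $s=L-x$. For $w\in H^1_0(0,L)$ put
\[
v=\frac{w}{s^2},\qquad Y=\int_0^L\frac{w^2}{s^2}dx,\qquad
D=\int_0^Ls\,v_x^2\,dx\in[0,\infty].
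\]
Hardy's inequality gives $Y\le4\|w_x\|^2$.

\begin{lem}\label{ineq}
If $D<\infty$, then
\begin{equation}\label{i1}
\|v\|^2\le LD,\qquad Y\le L^3D,\qquad\|w_x\|^2\le10L^3D,
\end{equation}
and, for every $\eta>0$,
\begin{equation}\label{i2}
\int_{\{s<\eta\}}\frac{w^2}{s^3}dx\le\eta LD,\qquad
\int_0^L\frac{w^2}{s^3}dx\le\eta LD+\frac Y\eta,\qquad
\int_0^L\frac{w^6}{s^3}dx\le4\|w\|^4D .
\end{equation}
\end{lem}

\begin{proof}
Regard $v$ as a function of $s$; it vanishes at $s=L$. The Cauchy--Schwarz
inequality gives $v^2\le D\log(L/s)$, and hence $\|v\|^2\le LD$. The next four
bounds follow from $w=s^2v$. For the last one, note that
$(s^{5/2}v^2)_s\ge2s^{5/2}vv_s$. Integrating from $s$ to $L$ gives
\[
s^{-3/2}w^2=s^{5/2}v^2\le2\|s^2v\|\,\|s^{1/2}v_s\|=2\|w\|D^{1/2}.
\]
Square this, multiply by $w^2$ and integrate.
\end{proof}

\begin{prop}\label{mult}
Let $w\in Z_T$ satisfy $w(0,t)=w(L,t)=w_x(L,t)=0$ and
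$w_{xx}\in C([0,L];L^2(0,T))$. Suppose that $w_t+w_{xxx}=g+G_x$, where $g$ and
$s^{-1/2}G$ belong to $L^2((0,L)\times(0,T))$. Then for $0\le t_1\le t_2\le T$,
\[
Y(t_2)+\int_{t_1}^{t_2}\Big(\frac{w_x^2(0,t)}{L^2}+\frac{w_{xx}^2(L,t)}{64}
+4D\Big)dt\le Y(t_1)+\int_{t_1}^{t_2}\!\!\int_0^L
\Big(\frac{G^2}{s}+2vg\Big)dx\,dt .
\]
The right side is finite.
\end{prop}

\begin{proof}
For $0<\varepsilon<L$ set $\sigma=s+\varepsilon$, $V=w/\sigma^2$ and
$D_\varepsilon=\int_0^L\sigma V_x^2dx$. With $\rho=\sigma^{-2}$ we have
$\rho'=2\sigma^{-3}$ and $\rho'''=24\sigma^{-5}$, while
$w_x=\sigma^2V_x-2\sigma V$. Therefore
\[
3\rho'w_x^2-\rho'''w^2=6\sigma V_x^2-12(V^2)_x .
\]
Since $V$ vanishes at both endpoints, (\ref{kato}) becomes
\begin{equation}\label{eps}
\frac{d}{dt}\int_0^L\frac{w^2}{\sigma^2}dx
+\frac{w_x^2(0,t)}{(L+\varepsilon)^2}+6D_\varepsilon
=2\int_0^L(Vg-V_xG)\,dx .
\end{equation}
One of the six copies of $D_\varepsilon$ absorbs the term with $G$, because
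\[
2\int_0^L|V_xG|\,dx\le D_\varepsilon+\int_0^L\frac{G^2}{s}dx .
\]
A second copy controls the trace. Indeed, $V(L,t)=0$ implies
$V^2(L-\varepsilon,t)\le(\log2)D_\varepsilon\le D_\varepsilon$. On the other
hand, by Taylor's formula,
\[
V(L-\varepsilon,\cdot)=\frac14\int_0^1(1-\theta)\,
w_{xx}(L-\theta\varepsilon,\cdot)\,d\theta
\longrightarrow\frac18w_{xx}(L,\cdot)\quad\text{in }L^2(0,T)
\]
as $\varepsilon\to0$.

Integrate (\ref{eps}) over $(t_1,t_2)$ and let $\varepsilon\to0$. Fatou's lemma
applies to the remaining $4D_\varepsilon$. Hardy's inequality, used twice, gives
$\|v\|\le C\|w_{xx}\|$. So $v\in L^2_{x,t}$, and the other terms converge by
dominated convergence.
\end{proof}

\subsection{A lifting of the boundary data}

To apply Proposition \ref{mult} we must subtract a function carrying the
boundary data. The solution (\ref{rep}) is not suitable: its oscillatory mode
has an unbounded $x$-derivative throughout the interval, which an arbitrary
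nonlinearity does not tolerate. We replace the modes by boundary layers.

\begin{lem}\label{lift}
For $\vec h\in\H^+$ there is $z\in Z_T$ with $z_{xx}\in C([0,L];L^2(0,T))$ and
\[
z(0,t)=h_1,\quad z(L,t)=h_2,\quad z_x(L,t)=h_3,\quad z_x(0,t)=z_{xx}(L,t)=0,
\]
such that $z_t+z_{xxx}=g_0+G_x$ and
\[
\|z\|_{Z_T}+\|z\|_{L^\infty_{x,t}}+\|sz_x\|_{L^\infty_{x,t}}
+\|g_0\|_{L^2_{x,t}}+\|s^{-1/2}G\|_{L^2_{x,t}}\le C\|\vec h\|_{\H^+}.
\]
\end{lem}

\begin{proof}
Choose real $\theta_2,\theta_3\in C_c^\infty(-L,L)$ with $\theta_2(r)=1$ and
$\theta_3(r)=-r$ near $r=0$, and with $\int_0^L\theta_j=0$. Choose
$\chi\in C^\infty[0,L]$ equal to $1$ near $0$ and to $0$ near $L$. Let
$n=(1+\tau^2)^{1/6}$, $c_2=\hat h_2$ and $c_3=\hat h_3/n$, so that
$\|n^2c_j\|_{L^2}\le C\|\vec h\|_\H$. Define
\[
z=h_1(t)\chi(x)+\zeta,\qquad
\hat\zeta(x,\tau)=\sum_{j=2,3}c_j(\tau)\,\theta_j(ns).
\]
The boundary values are as stated. The part $h_1\chi$ satisfies all the bounds,
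with $g_0=h_1'\chi+h_1\chi'''$.

Plancherel's theorem and dominated convergence give
$\zeta,\zeta_x,\zeta_{xx}\in C([0,L];L^2(\r))$. Since $n^{-2}\in L^2(\r)$,
\[
|\zeta|+s|\zeta_x|\le C\sum_j\|c_j\|_{L^1}\le C\|\vec h\|_\H .
\]
The formula for $\zeta$ makes sense for all $x\in\r$. Its Fourier transform
$\tilde\zeta$ in both variables satisfies
$|\tilde\zeta|\le\sum_j|c_j|n^{-1}|\hat\theta_j(-\xi/n)|$. Writing
$\omega=|\tau|+(1+|\xi|)^3$, we get
\[
\iint\omega^{5/3}|\tilde\zeta|^2d\xi\,d\tau\le C\sum_j\|n^2c_j\|_{L^2}^2,
\qquad\int\omega^{-5/3}d\tau\le C(1+|\xi|)^{-2}.
\]
The Cauchy--Schwarz inequality in $\tau$ now shows that
$\zeta\in C(\r;H^1(\r))$, with the required bound.

Finally, let $\Theta_j(r)=\int_0^r\theta_j$. Then $\zeta_t+\zeta_{xxx}=G_x$ for
\[
\hat G=\sum_jc_j\big(n^2\theta_j''(ns)-i\tau n^{-1}\Theta_j(ns)\big).
\]
Both $\theta_j''$ and $\Theta_j$ vanish at $0$ and on $[L,\infty)$, and
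$|\tau|\le n^3$. Consequently
\[
\int_0^L|\hat G|^2\frac{ds}{s}\le C\sum_jn^4|c_j|^2\int_0^\infty
\big(\theta_j''^2+\Theta_j^2\big)\frac{dr}{r}\le C\sum_jn^4|c_j|^2 .
\]
It remains to integrate in $\tau$.
\end{proof}

\section{Nonlinear Problem}

We begin with the local theory, which holds for every $a\in C^1(\r)$.

\begin{prop}\label{loc}
\begin{itemize}
\item[(i)] For each $r_0>0$ there is $\theta>0$ such that (\ref{P}) has a
solution in $Z_\theta$ for all compatible data with
$\|\phi\|_{H^1}+\|\vec h\|_\H\le r_0$. The solution map is bounded and Lipschitz
continuous on this set.
\item[(ii)] If $u,\tilde u\in Z_T$ are solutions with the same boundary data,
then
\[
\|u(\cdot,t)-\tilde u(\cdot,t)\|\le C\|u(\cdot,0)-\tilde u(\cdot,0)\|,
\qquad0\le t\le T .
\]
Here $C$ depends on the solutions only through their $L^\infty$ norms. In
particular, solutions are unique.
\end{itemize}
\end{prop}

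\begin{proof}
(i) Problem (\ref{P}) is (\ref{LP}) with $g=g(u)=-(a(u)+m)u_x$. On a ball of
radius $R$ in $C([0,\theta];H^1)$ we have
\[
\|g(u)-g(\tilde u)\|_{L^2_{x,t}}\le C(R)\,\theta^{1/2}
\|u-\tilde u\|_{C([0,\theta];H^1)} .
\]
The claim follows from Proposition \ref{lin} and the contraction principle.

(ii) The difference $y$ has zero boundary data and solves
$y_t+y_{xxx}=-(by)_x$, where $b=\int_0^1a(\tilde u+\lambda y)\,d\lambda$ is
bounded. With $\rho=1+x$, identity (\ref{kato}) gives
\[
\frac{d}{dt}\int_0^L\rho y^2dx+3\|y_x\|^2\le2\int_0^Lby(\rho y)_xdx
\le\|y_x\|^2+C\|y\|^2 .
\]
Gronwall's inequality applies.
\end{proof}

Every solution of (\ref{P}) solves (\ref{LP}) with $g=g(u)\in L^2_{x,t}$. It
therefore has the properties listed in Proposition \ref{lin}.

\begin{lem}\label{energy}
If $u\in Z_T$ solves (\ref{P}) with $\vec h\in\H^+$, then
\[
E(u(\cdot,t))-E(\phi)=2\Lambda_t(h_2,h_3)-2\int_0^th_1'\,u_x(0,\cdot)\,dt'
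+\int_0^t\Big[\big(u_{xx}+\Phi(u)\big)^2\Big]_{x=0}^{x=L}dt' .
\]
\end{lem}

\begin{proof}
Let $u^n$ be the smooth approximations from Proposition \ref{lin}. Then
$f^n=u^n_t+u^n_{xxx}$ tends to $-\Phi(u)_x$ in $L^2_{x,t}$. We have
\[
\frac{d}{dt}\int_0^L\Psi(u^n)dx=-\big[\Phi(u^n)u^n_{xx}\big]_0^L
+\int_0^L\big(u^n_{xx}\Phi(u^n)_x+\Phi(u^n)f^n\big)dx .
\]
Integrate this in time and subtract twice the result from (\ref{en}). Every
term converges as $n\to\infty$. In the limit the terms $u_{xx}\Phi(u)_x$ cancel,
and $2\int_0^L\Phi(u)\Phi(u)_xdx=[\Phi(u)^2]_0^L$.
\end{proof}

We next apply the singular multiplier. Let $u\in Z_{T'}$ be a solution with
$T'\le T$ and $\vec h\in\H^+$. Let $z$ be given by Lemma \ref{lift}, and fix
$R\ge1$ with $|z|,|sz_x|\le R$. Put $w=u-z$, and define $v$, $Y$, $D$ from $w$
as before. Write $a^\pm=\max(\pm a,0)$.

\begin{lem}\label{key}
For $0\le t_1\le t_2\le T'$,
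\begin{equation}\label{K1}
Y(t_2)+\int_{t_1}^{t_2}\Big(\frac{u_x^2(0,t)}{L^2}+\frac{u_{xx}^2(L,t)}{64}
+3D\Big)dt\le Y(t_1)+C+\int_{t_1}^{t_2}\!\!\int_0^L\frac{J}{s^3}\,dx\,dt,
\end{equation}
where
\[
J=\int_0^wj(r)\,dr,\qquad j(r)=4r\,a(z+r)-2sz_x\big(a(z+r)-a(z)\big).
\]
Moreover,
\begin{equation}\label{K2}
|j(r)|\le C|r|\quad\text{if }|r|\le R,\qquad
j(r)\,{\rm sgn}\,r\le6|r|\,a^+(z+r)+C\quad\text{if }|r|\ge R .
\end{equation}
The constants depend only on $a$, $L$, $T$ and a bound for
$\|\vec h\|_{\H^+}$.
\end{lem}

\begin{proof}
The function $w$ has zero boundary data and satisfies
\[
w_t+w_{xxx}=-F_x-g_1-G_x,\qquad F=\Phi(z+w)-\Phi(z),\qquad g_1=g_0+a(z)z_x .
\]
Proposition \ref{mult} applies, and it shows that $D$ is integrable in time. The
traces $w_x(0,\cdot)$ and $w_{xx}(L,\cdot)$ coincide with those of $u$. By
(\ref{i1}), $2\int_0^L|vg_1|dx\le D+L\|g_1\|^2$, and $g_1$ is bounded in
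$L^2_{x,t}$.

For the term with $F$, set
\[
K=\int_0^wr\,a(z+r)\,dr,\qquad B=\int_0^w\big(a(z+r)-a(z)\big)dr .
\]
The chain rule gives $wF_x=K_x+z_xB$. For almost every $t$ we have
$w(\cdot,t)\in H^2$, so that $K$ and $B$ are $O(w^2)=O(s^3)$. Also $K=0$ at
$x=0$. Integration by parts therefore leaves no boundary terms:
\[
-2\int_0^LvF_x\,dx=\int_0^L\frac{4K-2sz_xB}{s^3}dx=\int_0^L\frac J{s^3}dx .
\]
This proves (\ref{K1}).

The first bound in (\ref{K2}) holds because $a\in C^1[-2R,2R]$. For the second,
write $j(r)=(4r-2sz_x)a(z+r)+2sz_xa(z)$. If $|r|\ge R$, then
$(4r-2sz_x)\,{\rm sgn}\,r$ lies between $2|r|$ and $6|r|$. Hence the negative
part of $a$ contributes with the favorable sign.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $\|\phi\|_{H^1}+\|\vec h\|_{\H^+}\le r_0$, and let $u\in Z_{T'}$ be a
solution with $T'\le T$. We bound $\|u(\cdot,t)\|_{H^1}$ by a constant depending
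only on $a$, $L$, $T$ and $r_0$. We use the inequality
\begin{equation}\label{gam}
a^+(r)\le\gamma r^4+C_\gamma,\qquad r\in\r .
\end{equation}
It holds for every $\gamma>0$ in case (i), and for $\gamma=0$ in case (ii).

\medskip
1). \emph{Choice of $\gamma$.} In case (i), identity (\ref{kato}) with $\rho=1$
gives $\frac{d}{dt}\|u\|^2\le h_3^2$. Thus $\|w(\cdot,t)\|\le M$ for some $M$
depending only on $L$, $T$ and $r_0$, and we take $\gamma>0$ with
$64\gamma M^4\le1$. In case (ii) we take $\gamma=0$. In both cases
$64\gamma\|w\|^4\le1$.

\medskip
2). \emph{The boundary traces.} For $|r|\ge R$, (\ref{gam}) gives
$a^+(z+r)\le16\gamma r^4+C_\gamma$. By (\ref{K2}),
\[
J\le Cw^2+16\gamma w^6 .
\]
Using (\ref{i2}) with a small $\eta$, we obtain
\[
\int_0^L\frac J{s^3}dx\le D+CY+64\gamma\|w\|^4D\le2D+CY .
\]
Insert this in (\ref{K1}) with $t_1=0$, and note that
$Y(0)\le4\|w_x(\cdot,0)\|^2\le C$. Gronwall's inequality yields
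\begin{equation}\label{tr}
\sup_{0\le t\le T'}Y(t)+\int_0^{T'}\big(u_x^2(0,t)+u_{xx}^2(L,t)\big)dt\le C .
\end{equation}
Since $\|w\|^2\le L^2Y$, the norm $\|u(\cdot,t)\|$ is now bounded in both cases.

\medskip
3). \emph{The energy.} In Lemma \ref{energy}, the square at $x=0$ has the
favorable sign, and $\Phi(h_2)$ is bounded. Hence (\ref{tr}) implies
$E(u(\cdot,t))\le C$. By (\ref{gam}) and the Gagliardo--Nirenberg inequality,
\[
2\int_0^L\Psi(u)dx\le\frac\gamma{15}\int_0^Lu^6dx+C_\gamma\|u\|^2
\le C\gamma\|u\|^4\big(\|u_x\|^2+\|u\|^2\big)+C_\gamma\|u\|^2 .
\]
In case (i) we decrease $\gamma$ if necessary. The right side is then at most
$\frac12\|u_x\|^2+C$, and so $\|u(\cdot,t)\|_{H^1}\le C$ on $[0,T']$.

\medskip
4). \emph{Continuation.} The norm of $\H$ is invariant under translation, and
$u(\cdot,t_0)$ is compatible with $\vec h(t_0+\cdot)$. By Step 3, Proposition
\ref{loc}(i) can be applied repeatedly with a fixed time step. After finitely
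many steps we obtain the solution on $[0,T]$, the bound in $Z_T$ and the
Lipschitz estimate. Uniqueness is Proposition \ref{loc}(ii).\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{rough}:}
Take $\phi_n\in H^1_0(0,L)$ with $\phi_n\to\phi$ in $L^2$, and let $u_n$ be the
corresponding global solutions. Then $\|u_n(\cdot,t)\|\le\|\phi_n\|$. Put
$K^\pm(u)=\int_0^ur\,a^\pm(r)\,dr\ge0$. Identity (\ref{kato}) with $\rho=x$
reads
\[
\frac{d}{dt}\int_0^Lxu_n^2dx+3\|u_{n,x}\|^2+2\int_0^LK^-(u_n)dx
=2\int_0^LK^+(u_n)dx .
\]
By (\ref{gam}) with small $\gamma$, the right side is at most
$\|u_{n,x}\|^2+C$. Consequently, uniformly in $n$,
\begin{equation}\label{ks}
\int_0^T\Big(\|u_{n,x}\|^2+\int_0^L(K^++K^-)(u_n)\,dx\Big)dt\le C_T .
\end{equation}

Given $0<\delta<T$, there is a time in $(0,\delta)$ at which
$\|u_{n,x}\|^2\le C_T/\delta$. Theorem \ref{main}, applied from that time on,
bounds $u_n$ in $C([\delta,T];H^1_0)$ uniformly in $n$. Along a diagonal
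subsequence, $u_n(\cdot,1/k)$ therefore converges in $L^2$ to an element of
$H^1_0$, for each integer $k\ge1$. By Proposition \ref{loc}(ii), $u_n$ converges
in $C([1/k,T];L^2)$ to the solution issuing from that element. These limits
define a function $u$ for $t>0$. It belongs to $L^2(0,T;H^1_0)$ by (\ref{ks}),
and $\|u(\cdot,t)\|\le\|\phi\|$.

It remains to check the initial condition. Splitting the integral that defines
$\Phi$ at $|r|=1/\eta$ gives $|\Phi(u)|\le\eta(K^++K^-)(u)+C_\eta|u|$. For
$\psi\in C_c^\infty(0,L)$ and $t\le1$, the equation and (\ref{ks}) give
\[
\Big|\int_0^L(u_n(x,t)-\phi_n)\psi\,dx\Big|
=\Big|\int_0^t\!\!\int_0^L\big(u_n\psi'''+\Phi(u_n)\psi'\big)dx\,dt'\Big|
\le C_\psi(\eta+C_\eta t).
\]
Let $n\to\infty$, then $t\to0$, then $\eta\to0$. We find that
$u(\cdot,t)\to\phi$ weakly in $L^2$. The convergence is strong because
$\|u(\cdot,t)\|\le\|\phi\|$.\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{per}:}
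The hypothesis implies (D), so all solutions are global. Multiply $\vec h$ by a
cutoff function equal to $1$ on $[0,P]$, and use Lemma \ref{key} with $T=P$.

Since $a^+(r)\to0$ as $|r|\to\infty$, (\ref{K2}) shows that for each $\delta>0$
there are $R_\delta$ and $C_\delta$ with
\[
J\le\delta w^2+C_\delta\min(w^2,R_\delta^2).
\]
By the first bound in (\ref{i2}),
\[
\int_0^L\frac J{s^3}dx\le\delta L^2D+C_\delta\eta LD
+C_\delta R_\delta^2\eta^{-2}\le D+C,
\]
provided that first $\delta$ and then $\eta$ are small. Thus (\ref{K1}) gives
\begin{equation}\label{abs}
Y(t_2)+2\int_{t_1}^{t_2}D\,dt\le Y(t_1)+C_0,\qquad0\le t_1\le t_2\le P,
\end{equation}
with $C_0$ independent of $\phi$. In particular,
$L^3D(t)\ge Y(t)\ge Y(P)-C_0$. Using this in (\ref{abs}) with $t_1=0$ and
$t_2=P$, we get
\[
Y(P)\le\nu^2Y(0)+C_0,\qquad\nu=(1+2P/L^3)^{-1/2}<1 .
\]

For compatible $\phi$ let $S\phi=u(\cdot,P)$ and
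$|\phi|_*=\|(\phi-z(\cdot,0))/s\|$. By periodicity, $S\phi$ is compatible and
$z(\cdot,P)-z(\cdot,0)\in H^1_0$. Hence
\[
|S\phi|_*\le\nu|\phi|_*+C_1 .
\]
The set $\{|\phi|_*\le\varrho\}$, with $\varrho=1+C_1/(1-\nu)$, is therefore
invariant under $S$, and every orbit enters it.

If $|\phi|_*\le\varrho$, then (\ref{abs}) and (\ref{i1}) provide a time in
$(0,P)$ at which $\|u\|_{H^1}$ is bounded independently of $\phi$. Theorem
\ref{main} then gives $\|S\phi\|_{H^1}\le\varrho_1$ for a fixed $\varrho_1$. One
more application of Theorem \ref{main}, over a single period, proves the bound
on $\limsup_{t\to\infty}\|u(\cdot,t)\|_{H^1}$.

Finally, consider the set of compatible $\phi$ with $|\phi|_*\le\varrho$ and
$\|\phi\|_{H^1}\le\varrho_1$. It contains $S(z(\cdot,0))$, it is convex, and it
is compact in $L^2(0,L)$. The map $S$ sends it into itself, and is continuous on
it in the $L^2$ norm by Theorem \ref{main} and Proposition \ref{loc}(ii).
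Schauder's theorem gives a fixed point, which is the initial value of a
$P$-periodic solution.\hfill$\Box$

\section{Concluding remarks}

We have shown that the energy entering a bounded interval through its right
endpoint is controlled by the weighted mass $\int_0^Lu^2(L-x)^{-2}dx$. As a
result, Kato's global existence theorem carries over to (\ref{P}) when
$h_1=h_2=0$, and the defocusing equations are globally well-posed with all three
boundary data present. The multiplier relies on both $u$ and $u_x$ being
prescribed at $x=L$. It does not apply to the boundary conditions of \cite{KRZ}.

Under (K), the assumption $h_1=h_2=0$ was used only to bound $\|u(\cdot,t)\|$ in
Step 1 of the proof of Theorem \ref{main}. We do not know how to obtain this
bound for general focusing nonlinearities with large Dirichlet data.

\medskip\noindent{\bf Question 4.1:}
\emph{Does Theorem \ref{main} hold under (K) for all $\vec h\in\H^+$?}

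\medskip
The local theory needs only $h_1\in H^{2/3}$. The extra regularity of $h_1$
enters through Lemmas \ref{lift} and \ref{energy}.

\medskip\noindent{\bf Question 4.2:}
\emph{Can $\H^+$ be replaced by $\H$ in Theorem \ref{main}(ii)?}

\medskip
Two solutions of the kind described in Theorem \ref{rough} that agree at some
positive time agree at all later times. Uniqueness can thus fail only at $t=0$.

\medskip\noindent{\bf Question 4.3:}
\emph{For $a(r)=-|r|^p$ with $p>4$, is the solution in Theorem \ref{rough}
determined by its initial value?}

\end{document}
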